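# A short proof of the order of the largest component in subcritical random hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diel and Mitsche proved that for $\alpha>1$ the largest component of the random hyperbolic graph has $n^{1/(2\alpha)}$ vertices, up to a power of $\log n$. We give a short, self-contained proof that replaces their multiscale construction by one partition of the circle into cells of constant length. The proof also removes the logarithmic factors.

## 1. Introduction

Fix $\alpha>1$ and $\nu>0$, and put $R=2\log(n/\nu)$. The random hyperbolic graph $G=\mathrm{Poi}_{\alpha,\nu}(n)$ [9, 7] has a Poisson number of vertices, with mean $n$. The vertices are independent points $(r,\theta)$ of the hyperbolic plane. The angle $\theta$ is uniform on $[0,2\pi)$, and the radius $r$ is independent of $\theta$, with density
$$\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r<R.$$
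Two vertices are adjacent if their hyperbolic distance $d$ is at most $R$, where
$$\cosh d=\cosh r\cosh r'-\sinh r\sinh r'\cos(\theta-\theta').$$
Let $|L_1|$ be the number of vertices in a largest component. We write a.a.s. for "with probability tending to $1$ as $n\to\infty$".

### Previous results

Bode, Fountoulakis and Müller [1] proved that a.a.s. $|L_1|\le n^{1/\alpha+o(1)}$. Diel and Mitsche [4] found the correct exponent: for some constant $C$, a.a.s.
$$n^{1/(2\alpha)}(\log n)^{-C}\le |L_1|\le n^{1/(2\alpha)}(\log n)^{C}.\tag{1}$$
To my knowledge, this is the best known result covering all $\alpha>1$ and $\nu>0$, and theirs is its only proof.

Sharper results are known for subcritical power-law graphs without geometry, due to Janson [8] and to Lienau and Schulte [10]. See also [11] for related work on random connection models. The arguments of [8, 10] need an associated branching process to be subcritical. For $G$, the direct branching comparison works only when $\nu$ is small.

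### What is new

**Theorem.** *Let $\alpha>1$ and $\nu>0$. There are constants $c,C,n_0>0$, depending only on $\alpha$ and $\nu$, such that for every $t>0$,*
$$\mathbf P\big(|L_1|>t\,n^{1/(2\alpha)}\big)\le C\,t^{-2\alpha}\qquad(n\ge n_0),\tag{2}$$
$$\limsup_{n\to\infty}\ \mathbf P\big(|L_1|<t\,n^{1/(2\alpha)}\big)\le \exp(-c\,t^{-2\alpha}).\tag{3}$$
*In particular, for every function $\omega(n)\to\infty$, a.a.s.*
$$n^{1/(2\alpha)}/\omega(n)\le |L_1|\le \omega(n)\,n^{1/(2\alpha)}.$$

Thus (1) holds with any positive power of $\log n$.

The main contribution is the simpler proof. The argument in [4] uses about $\log n/\log\log n$ radial layers. It builds separation zones for every layer, defines covering components recursively, proves a concentration estimate for every pair of layers, and ends with an induction over the layers.

Our argument uses a single scale, of constant size. We cut the circle into cells and show that most cells are *good*, in a sense that prevents paths within good cells from travelling far. The remaining cells form a sparse graph with independent weights, which is subcritical whatever the value of $\nu$. One exponential moment bounds its components.

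We use only elementary facts about Poisson processes, and no earlier result on hyperbolic graphs. Several ideas have precedents:

- The coordinates in Section 2 are standard [2, 5].
- The free points in Section 4 are a one-scale version of the separation zones of [4].
- Lemma 2 is an analogue of Janson's bound [8], for a lattice model of the kind studied in [3]. Its proof combines the usual exploration process with a truncated exponential moment, as in the Fuk–Nagaev inequalities [6].

Throughout, $\beta=2\alpha>2$ and $n$ is large.

## 2. Positions and weights

Give a vertex $v=(r,\theta)$ the *position* and *weight*
$$x_v=\frac{e^{R/2}\,\theta}{2\pi},\qquad w_v=e^{(R-r)/2}\ge1.$$
The positions form a Poisson process of intensity $\nu$ on a circle of length $e^{R/2}=n/\nu$. The weights are i.i.d. and independent of the positions. We write $|x-y|$ for distance along the circle.

**Lemma 1.**

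(a) *For $t\ge1$ we have $\mathbf P(w\ge t)\le t^{-\beta}$, with asymptotic equality if $t=o(n)$. In particular, $\mathbf E w^2\le\beta/(\beta-2)$.*

(b) *If $u$ and $v$ are adjacent, then $|x_u-x_v|<w_uw_v$.*

(c) *If $|x_u-x_v|\le w_uw_v/(2\pi)$ and both radii are at least $1$, then $u$ and $v$ are adjacent.*

*Proof.* For $1\le t\le e^{R/2}$,
$$\mathbf P(w\ge t)=\frac{\cosh(\alpha R-\beta\log t)-1}{\cosh(\alpha R)-1}
=t^{-\beta}\left(\frac{1-t^{\beta}e^{-\alpha R}}{1-e^{-\alpha R}}\right)^2 .$$
Since $e^{-\alpha R}=(\nu/n)^\beta$, this gives (a).

Let $u,v$ have radii $r,r'$, and let $\varphi\in[0,\pi]$ be the angle between them. The distance formula can be rewritten as
$$\cosh d=\cos^2(\varphi/2)\cosh(r-r')+\sin^2(\varphi/2)\cosh(r+r').$$
Put $q=|x_u-x_v|/(w_uw_v)$, so that $\varphi^2e^{r+r'}=4\pi^2q^2e^R$. Using $\varphi/\pi\le\sin(\varphi/2)\le\varphi/2$, and $e^s/2\le\cosh s\le e^s$ for $s\ge0$, we obtain
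$$2q^2e^R\le\cosh d\le\cosh(r-r')+\pi^2q^2e^R .$$
If $q\ge1$, the left side exceeds $\cosh R$, which proves (b). Under the hypotheses of (c), the right side is at most $\cosh(R-1)+e^R/4$. This is at most $\cosh R$ for $R\ge2$. ∎

## 3. A sparse graph on the cycle

Write $|i-j|$ for the cyclic distance on $\mathbb Z_m$. Given weights $Y_i\ge0$ for $i\in\mathbb Z_m$, let $H$ be the graph in which distinct sites $i,j$ are adjacent if
$$|i-j|\le5Y_iY_j.$$
The weight of a set $A\subseteq\mathbb Z_m$ is $Y(A)=\sum_{i\in A}Y_i$.

**Lemma 2.** *There are $\varepsilon\in(0,1)$ and $B\ge 2$, depending only on $\beta$, with the following property. Let the $Y_i$ be independent copies of a random variable $Y\in\{0\}\cup[1,\infty)$ such that*
$$\mathbf P(Y\ge t)\le\varepsilon t^{-\beta}\qquad(t\ge1).\tag{4}$$
*Then for all $m$ and all $W\ge1$,*
$$\mathbf P(H\text{ has a component of weight greater than }BW)\le2mW^{-\beta}.$$

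*Proof.* Put $\delta=(\beta-2)/2$ and $B=2+2\beta/\delta$. Integrating (4) gives $\mathbf EY^{2+\delta}\le\varepsilon\beta/\delta$. We may therefore fix $\varepsilon$ so small that
$$\mathbf E\big[Y^2(1+Y)^\delta\big]\le 1/20 .$$

Replace every weight greater than $W$ by $0$. This preserves the hypotheses, and it changes some weight with probability at most $mW^{-\beta}$. By a union bound, it now suffices to assume $Y\le W$ and to show that the component $A$ of a fixed site $o$ satisfies
$$\mathbf P(Y(A)>BW)\le W^{-\beta}.$$

Put $\lambda=\delta(\log W)/W$. By concavity, $\log(1+y)\ge y(\log W)/W$ on $[0,W]$. Hence $e^{\lambda Y}\le(1+Y)^\delta$, and
$$\mathbf E\big[Y(e^{\lambda Y}-1)\big]\le\lambda\,\mathbf E\big[Y^2e^{\lambda Y}\big]\le\lambda/20.\tag{5}$$

Explore $A$ as follows. Initially only $o$ is discovered, and $Y_o$ is revealed. At step $s$, take the first discovered site $i$ that has not yet been processed. Process it by discovering all its undiscovered neighbours and revealing their weights. Let $y_s=Y_i$, and let $Z_s$ be the total weight discovered at this step.

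Before step $s$, all that is known about an undiscovered site $j$ is that $5Y_hY_j<|h-j|$ for each processed site $h$. Given the past, the undiscovered weights are thus independent. Each is conditioned only on an upper bound, so it is stochastically dominated by $Y$. Since $Z_s$ is a nondecreasing function of these weights,
$$
\begin{aligned}
\mathbf E\big[e^{\lambda Z_s}\mid\text{past}\big]
&\le\prod_{j\ne i}\Big(1+\mathbf E\big[(e^{\lambda Y}-1)\mathbf 1\{|i-j|\le5y_sY\}\big]\Big)\\
&\le\exp\Big(10y_s\,\mathbf E\big[Y(e^{\lambda Y}-1)\big]\Big)\ \le\ e^{\lambda y_s/2}.
\end{aligned}
$$
The expectations on the right are over $Y$ alone. The second inequality holds because at most $2a$ sites $j\neq i$ satisfy $|i-j|\le a$. The third is (5).

It follows that $\exp\big(\lambda\sum_{s\le T}(Z_s-y_s/2)\big)$ is a supermartingale in $T$. The exploration stops after at most $m$ steps, and then $\sum_s y_s=Y(A)$ and $\sum_s Z_s=Y(A)-Y_o\ge Y(A)-W$. Therefore
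$$\mathbf E\exp\big(\lambda(Y(A)/2-W)\big)\le1 .$$
Markov's inequality gives $\mathbf P(Y(A)>BW)\le e^{-\lambda W(B/2-1)}=W^{-\beta}$. ∎

## 4. The upper bound

### Cells

Cut the circle into $m$ equal arcs, called *cells* and indexed in order by $\mathbb Z_m$. Write their common length as
$$\ell=2kK^2,$$
where the integer $k\ge1$ and the real number $K\ge1$ are chosen below.

Call a point $z$ of the circle *free* if there is no vertex $v$ with
$$w_v\le K\quad\text{and}\quad |x_v-z|<w_v^2.$$
Divide each cell into $k$ subarcs of length $2K^2$, and call their midpoints the *test points* of the cell. Whether a test point is free depends only on the vertices in its own subarc.

Let $X_i$ be the least real number $X\ge1$ such that

> cell $i$ contains at most $2\nu\ell X$ vertices, all of weight at most $KX$.

Call cell $i$ *good* if $X_i=1$ and one of its test points is free. Otherwise call it *bad*. Set $Y_i=X_i$ for bad cells and $Y_i=0$ for good cells. Each $Y_i$ depends only on the vertices in cell $i$, so the $Y_i$ are i.i.d. with values in $\{0\}\cup[1,\infty)$. Let $H$ be the graph of Section 3 with these weights.

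### Step 1: the weights satisfy (4)

The number of vertices that prevent a given point from being free is Poisson, with mean at most $2\nu\,\mathbf Ew^2$. So the test points are free independently, each with probability at least
$$p=\exp\big(-2\nu\beta/(\beta-2)\big)>0 .$$
This bound does not depend on $K$. Fix $k$ such that $(1-p)^k\le\varepsilon/2$.

The number $N$ of vertices in a cell is Poisson with mean $\nu\ell$. For $t\ge1$, Markov's inequality for $e^N$ gives
$$\mathbf P(N\ge2\nu\ell t)\le e^{(e-1-2t)\nu\ell}\le e^{-\nu\ell t/4}\le\Big(\frac{4\beta}{\nu\ell t}\Big)^{\beta}.$$
By Lemma 1(a), the cell contains a vertex of weight at least $Kt$ with probability at most $\nu\ell(Kt)^{-\beta}$. Hence, for $t>1$,
$$\mathbf P(X_i\ge t)\le\eta\,t^{-\beta},\qquad\text{where}\quad \eta=\Big(\frac{2\beta}{k\nu K^2}\Big)^{\beta}+2k\nu K^{2-\beta}.$$
Since $\beta>2$, there is a constant $K_0\ge1$ such that $\eta\le\varepsilon/2$ whenever $K\ge K_0$. For such $K$, condition (4) holds for $t>1$. It also holds for $t=1$, because
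$$\mathbf P(\text{cell } i\text{ is bad})\le \mathbf P(X_i>1)+(1-p)^k\le\varepsilon.$$

To make the cells fit the circle exactly, take $m=\lfloor n/(2k\nu K_0^2)\rfloor$ and define $K$ by $m\ell=n/\nu$. For large $n$ we have $m\ge3$ and $K_0\le K\le2K_0$. In particular, $\ell$ lies between two positive constants.

### Step 2: comparing the components of $G$ and $H$

This step is deterministic. Draw each edge of $G$ as the shorter closed arc between the positions of its endpoints. Place one *marker* in each cell: at a free test point if the cell is good, and at its centre if it is bad.

An edge $uv$ with both endpoints in good cells contains no marker. Indeed, say $w_u\le w_v\le K$. By Lemma 1(b), the edge has length less than $w_v^2$, so it contains no free point. Since $w_v^2\le\ell/2$, it cannot reach the centre of a bad cell either.

A connected subgraph whose vertices all lie in good cells is therefore trapped between two consecutive markers. Consequently,
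$$\text{a connected subgraph within good cells meets only one cell or two adjacent cells.}\tag{6}$$

Next, if any edge joins cells $i$ and $j$, then Lemma 1(b) gives
$$(|i-j|-1)\,\ell\le K^2X_iX_j\le\ell X_iX_j,$$
and so $|i-j|\le2X_iX_j$.

Now consider a path from cell $i$ to cell $j$ whose interior vertices all lie in good cells. Apply the last bound to its first and last edges, recalling that good cells have $X=1$, and apply (6) to its interior. This yields
$$|i-j|\le2X_i+1+2X_j\le5X_iX_j.\tag{7}$$
The bound $|i-j|\le 5X_iX_j$ also holds if the path is a single edge.

Let $\Gamma$ be a component of $G$, and let $A$ be the set of bad cells containing a vertex of $\Gamma$. If $A$ is empty, then $|\Gamma|\le4\nu\ell$ by (6). Otherwise, cut the paths of $\Gamma$ at their visits to bad cells and apply (7). This shows that:

- $A$ is connected in $H$;
- every good cell containing a vertex of $\Gamma$ is within distance $5Y_i$ of some $i\in A$.

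So $\Gamma$ has vertices in at most $10Y(A)$ good cells, each of which holds at most $2\nu\ell$ vertices. A bad cell $i$ holds at most $2\nu\ell Y_i$ vertices. Altogether,
$$|\Gamma|\le22\nu\ell\,Y(A).$$

### Conclusion

By Steps 1 and 2 and Lemma 2, for $W\ge1$,
$$\mathbf P\big(|L_1|>22\nu\ell BW\big)\le2mW^{-\beta}=\frac{2n}{\nu\ell}\,W^{-\beta}.$$
The same bound is trivial for $0<W<1$. Taking $W=t\,n^{1/\beta}/(22\nu\ell B)$ proves (2). ∎

## 5. The lower bound

As in [4], it suffices to find a vertex of large degree. Fix $s>0$ and put $W=s\,n^{1/\beta}$. By Lemma 1(a), the number of vertices of weight at least $W$ is Poisson with mean tending to $s^{-\beta}$. So the probability that there is none tends to $\exp(-s^{-\beta})$.

Cut the circle into equal arcs of length between $W/8$ and $W/7$. A Poisson variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. By a union bound, a.a.s. every arc contains at least $\nu W/16$ vertices. Also, a.a.s. no vertex has radius less than $1$, since the expected number of such vertices is $O(n^{1-\beta})$.

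On these two events, Lemma 1(c) shows that a vertex of weight at least $W$ is adjacent to every other vertex in its arc, because $2\pi<7$. Hence
$$\limsup_{n\to\infty}\mathbf P\big(|L_1|<\nu W/16\big)\le\exp(-s^{-\beta}).$$
Taking $s=16t/\nu$ proves (3), with $c=(\nu/16)^\beta$.

The last assertion of the theorem follows by taking $t=\omega(n)$ in (2) and letting $t\downarrow0$ in (3). ∎

**Remark (exactly $n$ vertices).** The theorem also holds in the original model of [9], with an extra factor $3$ on the right of (2) and (3). Keep $R$ fixed, and let $\Lambda_j$ be the size of the largest component on the first $j$ points of an i.i.d. sequence. Then $\Lambda_j$ is nondecreasing in $j$, and $|L_1|$ has the law of $\Lambda_M$ for an independent $M\sim\mathrm{Poisson}(n)$. For large $n$, both $\mathbf P(M\ge n)$ and $\mathbf P(M\le n)$ exceed $1/3$. Hence, for every $a$,
$$\mathbf P(\Lambda_n>a)\le3\,\mathbf P(|L_1|>a),\qquad \mathbf P(\Lambda_n<a)\le3\,\mathbf P(|L_1|<a).$$
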